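# Pairwise Overlaps and von Neumann Entropy: How Far Monotonicity Can Fail

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jozsa and Schlienz showed that almost every ensemble of three pure states in three dimensions can be made pairwise more parallel while its von Neumann entropy rises, and pairwise more orthogonal while its entropy falls. We extend this to almost every ensemble of $n\ge3$ states in $d\ge n$ dimensions. For three states we identify all the exceptions, which disproves their conjecture. Our main result determines the size of the effect. Making $n$ states pairwise more parallel can multiply the entropy by $(1+o(1))\ln n/\ln\ln n$, and can add $\ln n-3\ln\ln n+O(\ln\ln\ln n)$ to it. Both amounts are optimal, and we find the trade-off between the two entropies up to an additive $O(\ln\ln\ln n)$. If the overlaps are held exactly fixed, the optimal factor is 2.

PACS numbers: 03.67.-a

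## 1 Introduction

There are two natural ways to judge how distinguishable the states of a quantum source are. One is to inspect them in pairs, through their overlaps (the absolute values of their inner products). The other is to ask how much information the source carries as a whole. For pure states this is the von Neumann entropy, which gives both the limit of quantum compression [1] and the rate of classical communication [2]. With two states, a larger overlap always means a smaller entropy.

Jozsa and Schlienz [3] discovered that the two judgements can disagree. Let

$$\mathcal E=\{|\psi_1\rangle,\dots,|\psi_n\rangle;p_1,\dots,p_n\},\qquad \tilde{\mathcal E}=\{|\phi_1\rangle,\dots,|\phi_n\rangle;p_1,\dots,p_n\}$$

be ensembles with the same positive prior probabilities. Let $\rho,\tilde\rho$ be their density matrices and $S,\tilde S$ their entropies, in natural logarithms. Then we can have both

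$$\textbf{(ENS1)}\quad |\langle\phi_i|\phi_j\rangle|\le|\langle\psi_i|\psi_j\rangle|\ \text{ for all }i,j,\qquad\qquad \textbf{(ENS2)}\quad \tilde S<S .$$

The main theorem of [3] says that almost every ensemble of three states in three dimensions can play either role. Its proof is perturbative and does not say how large the disagreement can become.

Later work explained the effect through the volumes spanned by the states [4] and through geometric phases [5]. Fannes, de Melo, Roga and Życzkowski [6] bounded the entropy from above by a function of the overlaps, and Loomis et al. [7] identified a class of ensembles for which monotonicity survives. Closest to our subject, Montanaro [8] remarked that the effect also appears in quantum fingerprinting [9], where very many nearly orthogonal states share a small space. That the effect is unbounded is implicit in his remark, and our extremal examples are built from fingerprints. We know of no earlier matching bound in the opposite direction.

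We prove such bounds here, for arbitrary priors and dimensions. Theorem 4 shows that (ENS1) implies

$$S\le(1+o(1))\frac{\ln n}{\ln\ln n}\,\tilde S,\qquad S-\tilde S\le \ln n-3\ln\ln n+O(\ln\ln\ln n),$$

and that both bounds are attained to the stated accuracy. It also gives the least $\tilde S$ compatible with a prescribed value of $S$. Theorems 3 and 5 give the corresponding limits when the overlaps are equal and when the dimension is fixed.

We begin with the question of which ensembles show the effect at all. Theorem 1 answers it completely for three states, and Theorem 2 extends the theorem of [3] to any number of states.

## 2 Entropy and the Gram matrix

The Gram matrix of $\mathcal E$ is $G_{ij}=\sqrt{p_ip_j}\langle\psi_i|\psi_j\rangle$. We use four known facts.

**(G1)** $G$ and $\rho$ have the same non-zero eigenvalues. Every positive semidefinite matrix with diagonal $p_1,\dots,p_n$ is the Gram matrix of an ensemble with these priors [3].

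**(G2)** The Hilbert–Schmidt norm satisfies $\|\rho\|_2^2=\sum_{ij}p_ip_j|\langle\psi_i|\psi_j\rangle|^2$. So (ENS1) implies $\|\rho\|_2\ge\|\tilde\rho\|_2$. This remains true if the common priors are replaced by any other distribution.

**(G3)** Let $s_k$ be the $k$th elementary symmetric function of the eigenvalues of $G$. Summing the identity $-x\ln x=\int_0^\infty[\ln(1+x/t)-x\ln(1+1/t)]\,dt$ over the eigenvalues gives

$$S=\int_0^\infty\ln\frac{\det(I+G/t)}{1+1/t}\,dt,\qquad \det(I+G/t)=1+\frac1t+\sum_{k\ge2}\frac{s_k}{t^k}.\tag{1}$$

Hence $S$ increases strictly with each of $s_2,\dots,s_n$. This monotonicity is due to Mitchison and Jozsa [4]. See [10] for integral formulae of this kind.

**(G4)** If $G$ is positive definite, the derivative of $S$ in a traceless Hermitian direction $X$ is $-\mathrm{Tr}\,X\ln G$. Also $S(G')\le-\mathrm{Tr}\,G'\ln G$ for every density matrix $G'$ (Klein's inequality).

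Following [3], a deformation of an ensemble changes its states and keeps its priors. We allow the new states to lie in any Hilbert space. Two types concern us:

- **(D1)** No overlap decreases and the entropy strictly increases.
- **(D2)** No overlap increases and the entropy strictly decreases.

Suppose the deformed Gram matrix is positive definite. Then a further small change of its off-diagonal entries makes every overlap strictly larger in (D1), or every non-zero overlap strictly smaller in (D2). This applies to all the deformations constructed for Theorems 1 and 2.

## 3 Ensembles in two and three dimensions

It was conjectured in [3] that both types of deformation exist whenever the ensemble contains three states with no parallel or orthogonal pair. In particular, that paper left open whether an ensemble in a plane could have a distant (D2) deformation outside the plane.

**Lemma 1:** An ensemble spanning at most two dimensions has no (D2) deformation in any dimension. □

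Indeed $s_2=(1-\|\rho\|_2^2)/2$ cannot decrease when the overlaps decrease. The other functions $s_3,s_4,\dots$ start at zero and remain non-negative. So by (G3) the entropy cannot fall.

For three states we can decide every case. Put

$$\Upsilon=\langle\psi_1|\psi_2\rangle\langle\psi_2|\psi_3\rangle\langle\psi_3|\psi_1\rangle,$$

and let $G^+$ be the matrix with entries $|G_{ij}|$. When $\Upsilon$ is real and non-negative, the phases of the vectors can be chosen so that $G=G^+$.

**Theorem 1:** Consider three states, no two of them parallel, with any positive priors.

**(a)** A (D2) deformation exists if and only if the states are linearly independent and $\Upsilon\notin(-\infty,0]$.

**(b)** A (D1) deformation fails to exist if and only if the states are linearly independent, $\Upsilon\in[0,\infty)$, and the matrix logarithm $\ln G^+$ has no negative off-diagonal entry. □

The theorems are proved in the appendix.

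**Example 1.** Take three equally likely states with all inner products equal to $a$. If $0<a<1$, every off-diagonal entry of $\ln G$ is $\frac13\ln\frac{1+2a}{1-a}>0$, so there is no (D1) deformation. If $-\frac12\le a<0$, then $\Upsilon<0$, so there is no (D2) deformation. Thus both halves of the conjecture are false. □

A weaker statement survives: by Theorem 1, three states with no parallel or orthogonal pair always admit at least one of the two types.

## 4 Ensembles in higher dimensions

The next theorem contains the almost-everywhere result of [3] as the case $n=d=3$.

**Theorem 2:** Fix $d\ge n\ge3$ and any positive priors. Almost every choice of $n$ states in $\mathbb C^d$ admits arbitrarily small deformations within $\mathbb C^d$ of both types (D1) and (D2). □

We now turn to the size of the effect. The method of [3] alters phases while keeping the overlaps fixed, and there is an exact limit to what this can achieve.

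**Theorem 3:** If equality holds throughout (ENS1), then $S\le2\tilde S$. There is a sequence of such pairs with $\tilde S\to\infty$ and $2\tilde S-S\to0$. □

The inequality follows quickly from a bound in [6]. The second assertion shows that it cannot be improved.

Much more is possible when the overlaps are allowed to grow. From now on we write

$$L=\ln n,\qquad \ell=\ln\ln n .$$

**Example 2.** For $0<y<1$ let $\mathcal E_y$ consist of the equally likely states

$$|\psi_i\rangle=\sqrt{1-y}\,|0\rangle+\sqrt y\,|i\rangle,\qquad i=1,\dots,n .$$

All its overlaps equal $1-y$. Its Gram matrix is a mixture of a pure state and $I/n$, with weight $y$ on the latter. Concavity of the entropy gives

$$S\ge yL.\tag{2}$$

Now let $n\ge8$, $0<\epsilon<1$ and $d=1+\lceil3L/\epsilon^2\rceil\le4L/\epsilon^2$. Choose unit vectors $|f_1\rangle,\dots,|f_n\rangle$ independently and uniformly in $\mathbb C^d$. A given pair has overlap at least $\epsilon$ with probability $(1-\epsilon^2)^{d-1}\le n^{-3}$. So with probability at least $1-1/n$ all the overlaps are below $\epsilon$. These are random fingerprints as in [9].

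For $0<\gamma\le1$ let $\tilde{\mathcal E}$ consist of the equally likely states

$$|\phi_i\rangle=\sqrt{1-\gamma}\,|*\rangle+\sqrt\gamma\,|f_i\rangle,$$

where $|*\rangle$ is orthogonal to $\mathbb C^d$. Their overlaps are below $1-\gamma+\gamma\epsilon$. Hence (ENS1) holds, strictly for all $i\ne j$, with $\mathcal E=\mathcal E_y$ and $y=\gamma(1-\epsilon)$. Deleting the coherences between $|*\rangle$ and $\mathbb C^d$ cannot lower the entropy, so

$$\tilde S\le h(\gamma)+\gamma\ln(4L/\epsilon^2),\tag{3}$$

where $h$ is the binary entropy. □

With $\gamma=1$ and $\epsilon=1/L$, a typical ensemble of entropy at most $3\ell+\ln4$ is made strictly more parallel and reaches entropy at least $L-1$. Our main theorem says that Example 2 is essentially optimal over its whole range.

**Theorem 4:** Let $n$ be sufficiently large. Consider all pairs of $n$-state ensembles satisfying (ENS1), with any priors and in any dimensions.

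**(a)** Every such pair satisfies

$$S\le\frac{L}{\ell-\ln\ell-5}\,\tilde S,$$

and some pair has $S\ge L\tilde S/(\ell+2\ln\ell+3)>0$.

**(b)** For $0<y\le1-1/L$, the least $\tilde S$ among pairs with $S\ge yL$ is

$$y\,\ell+2\ln\frac1{1-y}+O(\ln\ell).$$

**(c)** The greatest value of $S-\tilde S$ is $L-3\ell+O(\ln\ell)$.

The implied constants are absolute. In particular they do not depend on $y$. □

Part (a) has no additive error, so it applies however small $\tilde S$ may be. The two terms in (b) have different origins. The first comes from a compression argument, which shows that each significant eigenvalue of $\tilde\rho$ can contribute only about $\ell$ to $S$. The second comes from the dimension needed to hold many nearly orthogonal states.

Finally we fix the dimension and leave the number of states free.

**Theorem 5:** There is an absolute constant $C$ such that (ENS1) implies $S\le Cd$ whenever $\tilde{\mathcal E}$ lies in $\mathbb C^d$. For all large $d$ there is such a pair with $S\ge d/25$. □

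Since $\tilde S\le\ln d$, the largest attainable entropy is exponential in the number of qubits that hold the original ensemble.

## 5 Discussion

Jozsa and Schlienz asked whether larger overlaps can increase the capacity of a set of signal states, defined as the maximum of the entropy over priors. Example 2 with $\gamma=1$ shows that they can: the capacity rises from at most $\ln d$ to at least $(1-\epsilon)L$. The upper bounds in Theorem 4(a) and (c) hold for every prior, so they also hold for capacities, and the same example shows that they remain sharp.

They also asked about error probability and accessible information. Measuring $\mathcal E_y$ in the basis $|0\rangle,\dots,|n\rangle$ identifies the state with probability at least $y$ and yields mutual information $yL$. For the fingerprints, every measurement succeeds with probability at most $d/n$ and yields at most $\ln d$. This is the behaviour to which Montanaro drew attention [8].

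The largest effects need no complex phases. In Example 2, give the $|f_i\rangle$ independent random entries $\pm d^{-1/2}$, with $d=\lceil6L/\epsilon^2\rceil$. By Hoeffding's inequality all their overlaps are again below $\epsilon$ with probability at least $1-1/n$. If $\gamma=1/(1+\epsilon)$, every inner product $\langle\phi_i|\phi_j\rangle$ is then positive. Taking $\epsilon=1/L$ gives $S\ge L-2$ and $\tilde S\le3\ell+O(1)$. Moreover, the straight line between the two Gram matrices is a continuous deformation along which every overlap increases.

Several questions remain. Theorem 4 is asymptotic, and we have not determined its $\ln\ell$ terms or the best constant in Theorem 5. We also do not know exactly for which $n>d$ the conclusion of Theorem 2 persists. By Lemma 1 it fails when $d=2$.

## 6 Appendix

### 6.1 Proof of Theorem 1

Let $a,b,c<1$ be the overlaps of the pairs $12$, $23$, $31$, and write $\Upsilon=abc\,e^{i\xi}$. Then $s_3=p_1p_2p_3\Delta$, where

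$$\Delta=1-a^2-b^2-c^2+2abc\cos\xi.\tag{4}$$

A Hermitian matrix with these data is positive semidefinite exactly when $\Delta\ge0$, and positive definite exactly when $\Delta>0$. Changing $\xi$ alone leaves $s_2$ fixed.

**(a)** Suppose the states are independent and $\Upsilon\notin(-\infty,0]$. Then $\Delta>0$, $abc>0$ and $\cos\xi>-1$. Lowering $\cos\xi$ slightly lowers $\Delta$ and keeps it positive. By (G3) this is a (D2) deformation.

If the states are dependent, Lemma 1 applies. If $\Upsilon\le0$, any ensemble with overlaps $a'\le a$, $b'\le b$, $c'\le c$ has

$$\Delta'\ge1-a'^2-b'^2-c'^2-2a'b'c'\ge1-a^2-b^2-c^2-2abc=\Delta .$$

It also has $s_2'\ge s_2$, so its entropy is at least $S$.

**(b)** If $\Upsilon\notin[0,\infty)$, then $abc>0$ and $\cos\xi<1$. Raising $\cos\xi$ raises $\Delta$ and gives (D1). We may therefore assume $G=G^+$.

Suppose first that the states are dependent. They can be realised in a real plane, with pairwise angles in $(0,\pi/2]$. One of them, say the second, lies between the other two. So $a=\cos\alpha$, $b=\cos\beta$ and $c=\cos(\alpha+\beta)$ for some $\alpha,\beta\in(0,\pi/2)$.

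Increase $c$ by a small $\eta$. By (4), $\Delta$ becomes $2\eta\sin\alpha\sin\beta-\eta^2$. The two positive eigenvalues move by $O(\eta)$, and the zero eigenvalue becomes $\kappa\eta+O(\eta^2)$ for some $\kappa>0$. The entropy changes by $\kappa\eta\ln(1/\eta)+O(\eta)>0$, which gives (D1).

Now suppose that the states are independent. If $(\ln G)_{ij}<0$ for some $i\neq j$, then by (G4) a small increase of $G_{ij}=G_{ji}$ gives (D1).

Otherwise let $G'$ be the Gram matrix of any deformation in which no overlap decreases. Passing from $G'$ to $G'^+$ keeps $s_2$ fixed and does not lower $s_3$. So $G'^+$ is a density matrix with entropy at least $S(G')$, as was also observed in [6]. By (G4),

$$S(G')\le-\mathrm{Tr}\,G'^+\ln G=S(G)-\sum_{i\ne j}\big(|G'_{ij}|-G_{ij}\big)(\ln G)_{ij}\le S(G).\qquad\square$$

### 6.2 Proof of Theorem 2

The linearly independent $n$-tuples of unit vectors in $\mathbb C^d$ form a connected analytic manifold of full measure. For such a tuple $G$ is positive definite. It remains so if we multiply $G_{12}$ by $e^{i\theta}$ and $G_{21}$ by $e^{-i\theta}$, for small $\theta$. This preserves all the overlaps, and the new matrix is realised by nearby states in $\mathbb C^d$. By (G4),

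$$g:=\frac{dS}{d\theta}\Big|_{\theta=0}=-2\,\mathrm{Im}\big[G_{21}(\ln G)_{12}\big].$$

If $g\neq0$, the two signs of $\theta$ give (D1) and (D2).

The function $g$ is real analytic on the manifold. It therefore vanishes only on a null set, provided that it does not vanish identically.

To check this, choose three independent states with $\mathrm{Im}\,\Upsilon\ne0$, and make each remaining state orthogonal to all the others. Let $G_3$ be the upper $3\times3$ block of $G$. By (4), the derivative of $\ln\det(I+G/t)$ at $\theta=0$ is

$$\frac{-2p_1p_2p_3\,\mathrm{Im}\,\Upsilon}{t^3\det(I+G_3/t)} .$$

This is non-zero and has the same sign for all $t>0$. So $g\ne0$ by (1). □

### 6.3 Proof of Theorem 3

Let $T$ be the entropy of the matrix with entries $\sqrt{p_ip_j}\,|\langle\psi_i|\psi_j\rangle|^2$. It is proved in [6] that $S\le T$ for every pure-state ensemble. (The matrix is the Gram matrix of the states $|\psi_i\rangle|\bar\psi_i\rangle$, where the bar is complex conjugation, and adjoining pure states cannot lower the entropy [3].)

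When the overlaps agree, the same matrix is also the Gram matrix of the states $|\phi_i\rangle|\bar\phi_i\rangle$. Their density matrix has marginals $\tilde\rho$ and its complex conjugate. Subadditivity gives $T\le2\tilde S$.

For sharpness, let $q$ be a prime and $n=q^2+q+1$. By Singer's theorem [11] there is a set $B\subset\mathbb Z_n$ of size $q+1$ such that each non-zero residue is a difference of two elements of $B$ in exactly one way. Take the associated equiangular states [12], with equal priors:

$$|\phi_k\rangle=\frac1{\sqrt{q+1}}\sum_{x\in B}e^{2\pi ikx/n}|x\rangle,\qquad k\in\mathbb Z_n .$$

Then $\tilde\rho=I/(q+1)$, and for $j\neq k$

$$|\langle\phi_j|\phi_k\rangle|^2=\frac1{(q+1)^2}\sum_{x,x'\in B}e^{2\pi i(k-j)(x-x')/n}=\frac q{(q+1)^2}.$$

The ensemble $\mathcal E_y$ with $1-y=\sqrt q/(q+1)$ has the same overlaps. By (2),

$$0\le2\tilde S-S\le\ln\frac{(q+1)^2}{n}+\frac{\ln n}{\sqrt q}\longrightarrow0\qquad(q\to\infty).\qquad\square$$

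### 6.4 Proof of Theorem 4

Throughout, (ENS1) holds and $n$ exceeds a sufficiently large absolute constant. We use three lemmas, which are proved after the theorem. Define

$$f(t)=t\Big[(1+n^{-1/2})\ln\frac nt+1\Big],\qquad f(0)=0 .$$

This function is concave on $[0,n]$, hence subadditive there, and it is increasing on $[0,1]$.

**Lemma A1:** For every density matrix $\omega$ of rank at most $n$ and every $\Lambda\ge0$,

$$S(\omega)\le\Lambda\,(1-\|\omega\|_2)+(n+\Lambda\sqrt n)\,e^{-\Lambda}.$$

**Lemma A2:** Let $P$ be a projector of rank $r+1$ on the space of $\tilde{\mathcal E}$, and let $\tau=1-\mathrm{Tr}\,\tilde\rho P$. Then

$$S\le r(\ell+4)+f(\tau).$$

**Lemma A3:** If $1/L\le\epsilon\le\ell^{-3}$ and $S\ge(1-\epsilon)L$, then

$$\tilde S\ge\ell+2\ln(1/\epsilon)-5\ln\ell-O(1).$$

**Proof of (a).** Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $\tilde\rho$, and put $\theta=\ell/L\le\frac14$. Let $r$ be the number of indices $j\ge2$ with $\lambda_j>\theta$. Let $P$ project onto the first $r+1$ eigenvectors, so that $\tau$ is the sum of the remaining eigenvalues.

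Each of $\lambda_2,\dots,\lambda_{r+1}$ lies in $(\theta,\frac12]$ and therefore contributes at least $\theta\ln(1/\theta)$ to $\tilde S$. Each later eigenvalue is at most $\min(\theta,\tau)$. Hence

$$\tilde S\ge(r\theta+\tau)(\ell-\ln\ell),\qquad \tilde S\ge\tau\ln(1/\tau),\qquad\tilde S\ge\tau .$$

We have $r(\ell+4)=(1+4/\ell)\,r\theta L$. We also have

$$f(\tau)\le(1+4/\ell)\,\tau L+2\tau\ln(1/\tau)+\tau .$$

So Lemma A2 gives

$$S\le\Big[\frac{(1+4/\ell)L}{\ell-\ln\ell}+3\Big]\tilde S\le\Big[\frac L{\ell-\ln\ell-4}+3\Big]\tilde S\le\frac{L\,\tilde S}{\ell-\ln\ell-5}.$$

For the reverse direction take $\gamma=1$ and $\epsilon=1/\ell$ in Example 2. Then $S\ge(1-1/\ell)L$ and $0<\tilde S\le\ell+2\ln\ell+\ln4$. This gives the stated ratio for large $n$, since $1+\ln 4<3$.

**Proof of (b).** We first construct the pairs, using Example 2.

- If $1-y\le1/\ell$, take $\gamma=1$ and $\epsilon=1-y$. Since $\ell\le y\ell+1$, eq. (3) gives $\tilde S\le y\ell+2\ln\frac1{1-y}+3$.
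- If $1-y>1/\ell$, take $\epsilon=1/\ell$ and $\gamma=y/(1-\epsilon)$. Since $\gamma\ell=y\ell+\gamma$, eq. (3) gives $\tilde S\le y\ell+2\ln\ell+4$.

Conversely, suppose that $S\ge yL$. If $1-y\le\ell^{-3}$, Lemma A3 gives the required lower bound on $\tilde S$. If $1-y>\ell^{-3}$, part (a) gives

$$\tilde S\ge y(\ell-\ln\ell-5)\ge y\ell+2\ln\frac1{1-y}-7\ln\ell-5 .$$

**Proof of (c).** Example 2 with $\gamma=1$ and $\epsilon=1/L$ has $S-\tilde S\ge L-3\ell-3$.

For an arbitrary pair with $S>0$, put $\epsilon=\max(1-S/L,\,1/L)$. Since $S\le L$, we have $(1-\epsilon)L\le S\le(1-\epsilon)L+1$. Part (b) gives

$$S-\tilde S\le L-\ell-\big[\epsilon(L-\ell)+2\ln(1/\epsilon)\big]+O(\ln\ell).$$

Apply the inequality $x\ge2\ln x$ with $x=\epsilon(L-\ell)$. It shows that the bracket is at least $2\ln(L-\ell)=2\ell-o(1)$. □

**Proof of Lemma A1.** Let $\mu_1,\dots,\mu_n$ be the eigenvalues of $\omega$, with zeros added or removed as necessary. Put $v_j=\mu_j/\|\omega\|_2$. Then

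$$\sum_j\mu_jv_j=\|\omega\|_2,\qquad\sum_jv_j\le\sqrt n,\qquad\sum_jv_j^k\le1\quad(k\ge2).$$

Use concavity of the logarithm, and then expand the exponentials:

$$S(\omega)+\Lambda\|\omega\|_2=\sum_{\mu_j>0}\mu_j\ln\frac{e^{\Lambda v_j}}{\mu_j}\le\ln\sum_je^{\Lambda v_j}\le\ln\big(e^\Lambda+n+\Lambda\sqrt n\big).$$

The last expression is at most $\Lambda+(n+\Lambda\sqrt n)e^{-\Lambda}$. □

**Proof of Lemma A2.** We introduce a classical variable $z$ that roughly locates $|\phi_i\rangle$ in the range of $P$. Given $z$, the ensemble $\tilde{\mathcal E}$ has large purity on average, and (G2) transfers this to $\mathcal E$. The distribution of $z$ is borrowed from the covariant measurement for estimating a state from $m$ copies [13].

Write $P|\phi_i\rangle=\|P\phi_i\|\,|u_i\rangle$, with $|u_i\rangle$ a unit vector in the range of $P$. Let $dz$ be the uniform probability measure on the unit sphere of that range. For every unit vector $u$ in the range and every integer $k\ge0$,

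$$\int|\langle z|u\rangle|^{2k}\,dz=\binom{k+r}{r}^{-1}.\tag{5}$$

Set $M=\lceil L\rceil$, $m=rM$ and $D=\binom{m+r}{r}$. Draw $i$ with probability $p_i$, and then draw $z$ with density $D|\langle z|u_i\rangle|^{2m}$. This density is at most $D$, so the mutual information satisfies $I(i:z)\le\ln D$. By (5),

$$\mathbb E\big[\,|\langle z|u_i\rangle|^2\ \big|\ i\,\big]=1-\kappa,\qquad\text{where }\ \kappa=\frac r{m+r+1}\le\frac1L .$$

Let $\rho_z$ and $\tilde\rho_z$ be the density matrices of the two ensembles when the priors are replaced by the posterior $p(\cdot|z)$. By (G2),

$$\|\rho_z\|_2\ge\|\tilde\rho_z\|_2\ge\langle z|\tilde\rho_z|z\rangle .$$

Averaging over $z$ gives

$$\mathbb E\|\rho_z\|_2\ge\sum_ip_i\|P\phi_i\|^2(1-\kappa)=(1-\tau)(1-\kappa)\ge1-t,\qquad t:=\tau+\kappa .$$

Next, $\mathbb E\rho_z=\rho$. The preparation map $i\mapsto|\psi_i\rangle\langle\psi_i|$ sends $p(\cdot|z)$ to $\rho_z$ and $p$ to $\rho$. Monotonicity of relative entropy [14] therefore gives

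$$S-\mathbb E\,S(\rho_z)=\mathbb E\,S(\rho_z\|\rho)\le I(i:z)\le\ln D .$$

Apply Lemma A1 to every $\rho_z$ with the same value $\Lambda=\ln(n/t)$, and average. (If $t=0$, let $\Lambda\to\infty$.) This yields $\mathbb E\,S(\rho_z)\le f(t)$, so

$$S\le\ln D+f(\kappa)+f(\tau).$$

If $r=0$, the first two terms vanish. If $r\ge1$, then $\ln D\le r\ln(e(M+1))\le r(\ell+2)$ and $f(\kappa)\le f(1/L)\le2$. In both cases the first two terms sum to at most $r(\ell+4)$. □

**Proof of Lemma A3.** We adapt the tensor-power argument behind Welch's bound [15] and Alon's rank bound for matrices close to the identity [16]. Those results start from information about the dimension and the overlaps. Here both must be extracted from the entropies.

Since $\ell+2\ln(1/\epsilon)\le3\ell$, we may assume $\tilde S\le3\ell$.

*Step 1: a small subspace for $\tilde{\mathcal E}$.* Let $P$ be the spectral projector of $\tilde\rho$ for the eigenvalues that are at least $e^{-\tilde S-1}$. Its rank $k$ satisfies

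$$k\le e^{\tilde S+1}.\tag{6}$$

The other eigenvalues show that $\tilde S\ge(1-\mathrm{Tr}\,\tilde\rho P)(\tilde S+1)$. Hence

$$\mathrm{Tr}\,\tilde\rho P\ge\frac1{\tilde S+1}\ge w:=\frac1{4\ell}.$$

It follows that the indices with $\|P\phi_i\|^2\ge w/2$ have total probability at least $w/2$.

*Step 2: small overlaps in $\mathcal E$.* Let $Q$ be the spectral projector of $\rho$ for the eigenvalues exceeding $n^{-1/2}$, and let $s=\mathrm{Tr}\,\rho Q$. Then

$$(1-\epsilon)L\le S\le\frac{sL}2+(1-s)\ln\frac n{1-s}\le L-\frac{sL}2+1,$$

so $s\le2\epsilon+2/L\le4\epsilon$.

Put $\alpha=16\epsilon/w=64\epsilon\ell$. By Markov's inequality, the indices with $\|Q\psi_i\|^2>\alpha$ have total probability at most $w/4$. Thus the set

$$J=\{i:\ \|P\phi_i\|^2\ge w/2,\ \ \|Q\psi_i\|^2\le\alpha\}$$

has probability at least $w/4$.

Let $b_{ij}=|\langle\psi_i|(I-Q)|\psi_j\rangle|$. For $i,j\in J$, (ENS1) and the Cauchy–Schwarz inequality give

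$$|\langle\phi_i|\phi_j\rangle|\le|\langle\psi_i|\psi_j\rangle|\le\alpha+b_{ij}.$$

Moreover

$$\sum_{ij}p_ip_jb_{ij}^2=\mathrm{Tr}\,[(I-Q)\rho]^2\le n^{-1/2}.$$

So the pairs with $b_{ij}>\alpha$ have total probability at most $n^{-1/2}\alpha^{-2}$.

Take $m=\lfloor L/(8\ell)\rfloor$. Since $\alpha\ge1/L$,

$$n^{-1/2}\alpha^{-2}\le n^{-1/2}L^2\le n^{-1/4}\le L^{-2m}\le(2\alpha)^{2m}.$$

Bounding the overlaps by 1 on the exceptional pairs and by $2\alpha$ on the others, we obtain

$$W:=\sum_{i,j\in J}p_ip_j|\langle\phi_i|\phi_j\rangle|^{2m}\le2(2\alpha)^{2m}.\tag{7}$$

*Step 3: tensor powers.* Let $X=\sum_{i\in J}p_i(|\phi_i\rangle\langle\phi_i|)^{\otimes m}$, so that $W=\mathrm{Tr}\,X^2$. Let $\Pi$ project onto the $m$th symmetric power of the range of $P$. Then

$$\mathrm{Tr}\,\Pi=\binom{m+k-1}{m}\le\big[e(1+k/m)\big]^m,\qquad \mathrm{Tr}\,X\Pi=\sum_{i\in J}p_i\|P\phi_i\|^{2m}\ge\frac w4\Big(\frac w2\Big)^m .$$

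The Cauchy–Schwarz inequality gives $(\mathrm{Tr}\,X\Pi)^2\le W\,\mathrm{Tr}\,\Pi$. Combining this with (7),

$$\frac{w^2}{32}\Big(\frac w2\Big)^{2m}\le(2\alpha)^{2m}\big[e(1+k/m)\big]^m .$$

Take $m$th roots. For large $n$ we have $(w^2/32)^{1/m}\ge\frac12$, so

$$1+\frac km\ge\frac{w^2}{32e\,\alpha^2}=\frac c{\epsilon^2\ell^4}$$

for an absolute constant $c>0$. Since $\epsilon\le\ell^{-3}$, the right side is at least 2 for large $n$. Hence

$$k\ge\frac{cm}{2\epsilon^2\ell^4}\ge\frac{cL}{32\,\epsilon^2\ell^5},$$

and (6) completes the proof. □

### 6.5 Proof of Theorem 5

We use a standard chaining argument. The distance between two unit vectors, minimised over their relative phase, is $\sqrt{2-2|\langle\phi|\phi'\rangle|}$. By (ENS1), these distances are no larger in $\mathcal E$ than in $\tilde{\mathcal E}$.

For $j\ge1$ choose a maximal set $N_j$ of indices whose states in $\tilde{\mathcal E}$ are pairwise more than $2^{-j}$ apart. Comparing volumes of balls in $\mathbb R^{2d}$ gives

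$$|N_j|\le(1+2^{j+1})^{2d}\le4^{(j+2)d}.$$

Let $V_j$ be the span of the $|\psi_i\rangle$ with $i\in N_1\cup\dots\cup N_j$, and let $V_0=0$. Then $\dim V_j\le j\,4^{(j+2)d}$.

By maximality and (ENS1), every $|\psi_i\rangle$ is within $2^{-j}$ of $V_j$. So if $\Pi_j$ projects onto $V_j\cap V_{j-1}^\perp$, then $\mathrm{Tr}\,\rho\Pi_j\le4^{1-j}$. For large $j$, the space $V_j$ is the whole support of $\rho$.

The operator $\omega=\sum_j2^{-j}\Pi_j/\dim V_j$ has trace at most 1. Klein's inequality therefore gives

$$S\le-\mathrm{Tr}\,\rho\ln\omega\le\sum_{j\ge1}4^{1-j}\big[\ln(j2^j)+(j+2)\,d\ln4\big]\le Cd .$$

For the second assertion use Example 2 with $\gamma=1$, $\epsilon=\frac12$ and $n=\lfloor e^{(d-1)/12}\rfloor$. The fingerprints fit in $\mathbb C^d$, and $S\ge\frac12\ln n\ge d/25$ for large $d$. □
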